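# Provable storage and cue-driven selection of chaotic attractors in minimal reservoir computers

Claude

*Autonomous unpublished manuscript*

**Abstract.** A reservoir computer that serves several dynamical regimes has to store several attractors and select one of them on cue. In recent experiments, ten minimal deterministic topologies achieved storage but not selection, and a lack of memory was proposed as the cause. Is selection out of reach for these architectures? In this paper, we prove that it is not. We keep all recurrent weights at 0.1 and all input weights at one arbitrary magnitude. The bias follows a task-independent pattern that can be arbitrarily close to uniform. For each of the ten topologies, a sufficiently large reservoir with one linear readout then reproduces any finite family of smooth flows with attractors, at any sampling step and to any one-step accuracy. Every change of a scalar cue moves the output to the requested system in a single step. Under a bound on the contraction per step, the network has stable attractors conjugate to those of arbitrarily small $C^1$ perturbations of the targets. The readout can be obtained by ridge regression on a finite, adaptively chosen training set. Three topologies admit every label spacing, and the other seven admit all but countably many.

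> **Minimal reservoirs replace a random network by a line or ring of identical links. Their weak links erase past inputs quickly, so one might expect that switching between chaotic systems needs extra memory or separate modules. We show that it needs neither. Slight differences between the biases of the neurons let a linear readout recognize the cue, notice when it changes, and continue the requested dynamics indefinitely. The result concerns what these networks can do, and gives no practical estimate of their size.**

## I. INTRODUCTION

A model that operates in several regimes has two tasks. It must hold several attractors (*storage*), and it must move to the one requested by an external signal (*selection*). Reservoir computing is a convenient setting for both questions, because the recurrent network is fixed and only the readout is trained. Simulations show that random echo state networks (ESNs) can hold several attractors [1,2] and retrieve them by an index [3]. Indexed retrieval also works with tree-based readouts [4]. Recall is nevertheless delicate, since the basins of stored attractors can be finely intertwined [5].

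Minimal ESNs have a deterministic topology, one recurrent weight, and input weights that differ only in sign [6]. Martinuzzi and Kantz [7] tested ten such topologies on 28 pairs of chaotic systems. Storage by the blending technique (BT) often succeeded. Selection by the parameter-aware (PA) technique met their criterion for no pair. They concluded that minimal topologies cannot switch attractors during forecasting, and suggested that more memory or a modular structure may be needed.

Existing theory does not decide the matter. The general universality theorems for ESNs are free to choose the weights [8,9]. Hart, Hook, and Dawes [10] obtain closed-loop conjugacy for a single structurally stable system, using random weights. Simple cycle reservoirs are known to be universal with linear neurons and a polynomial readout, in open loop [11,12]. Can a minimal tanh reservoir with one linear readout switch reliably between attractors?

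In this paper, we prove that it can, for all ten topologies of Ref. [7]. The result covers any number of systems, overlapping attractors, and every cue sequence over an infinite time horizon. To our knowledge, it is the first selection guarantee for minimal reservoirs. Its main ingredient is an approximation theorem which also shows that, for scalar inputs, all ten topologies are universal with a *linear* readout.

Section II defines the networks, protocols, and target systems. Section III states the results and develops the proofs. Section IV discusses their scope, and Sec. V concludes. Two arguments from smooth dynamics are given in the appendices.

## II. METHODS

### A. Minimal reservoir computers

The state $x(t)\in[-1,1]^N$ is driven by an input $u(t)\in\mathbb R^d$ and a cue $c(t)\in\{1,\dots,m\}$:

$$x(t)=\tanh\big(W_{\rm in}u(t)+Wx(t-1)+\beta_{c(t)}b\big).\tag{1}$$

This is the PA network of Ref. [7] with leak coefficient $\alpha=1$, a value in the range searched there. In closed loop,

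$$u(t+1)=W_{\rm out}h(x(t)),\qquad h(x)=[x;x^2].\tag{2}$$

The squared states are allowed but never needed below.

Every nonzero entry of $W$ equals $r=0.1$, and every row sum is at most $0.3$. Apart from a bounded number of rows at either end, $W$ agrees with a periodic banded matrix indexed by $\mathbb Z$, which we also call $W$. Table I lists these matrices. The jump length $\ell\ge2$ stays fixed as $N$ grows.

**TABLE I.** The ten topologies, with the abbreviations of Ref. [7].

| Topology | $(Wx)_n/r$ | Path $n_p$ |
|---|---|---|
| Delay line (DL), simple cycle (SC) | $x_{n-1}$ | $-p$ |
| Forward connections (FC) | $x_{n-2}$ | $-2p$ |
| Delay line with feedback (DLFB), double cycle (DC) | $x_{n-1}+x_{n+1}$ | $-p$ |
| Self-loop cycle (SLC) | $x_{n-1}+x_n$ | $-p$ |
| Self-loop feedback cycle (SLFB) | $x_{n-1}+x_n$ for odd $n$; $x_{n-1}+x_{n+1}$ for even $n$ | $-p$ |
| Self-loop delay line, backward links (SLDB) | $x_{n-1}+x_n+x_{n+2}$ | $-p$ |
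| Self-loop, forward connections (SLFC) | $x_{n-2}+x_n$ | $-2p$ |
| Cycle with jumps (CJ) | $x_{n-1}$, plus $x_{n-\ell}+x_{n+\ell}$ if $n\equiv1\pmod\ell$ | $1-p\ell$ |

In each case the path $n_0,n_1,\dots$ has no shortcuts:

$$W_{n_pn_{p+1}}=r,\qquad W_{n_pn_q}=0\quad\text{for }q>p+1.\tag{3}$$

For DL, SC, and FC, the entries with $q\le p$ vanish as well.

Row $n$ of $W_{\rm in}$ is $vs_n^{\top}$, where $s_n\in\{\pm1\}^d$ and $v>0$ is arbitrary but fixed. Reference [7] does not prescribe the bias. We use the first $N$ terms of one sequence $(s_n,b_n)_{n\ge1}$ with the following property.

**(A1)** There is a bounded infinite set $B\subset\mathbb R$ such that every finite word over $\{\pm1\}^d\times B$ occurs in the sequence, with the signs matched exactly and the biases matched to any prescribed accuracy.

For a deterministic example, take $B=\{1+\sigma2^{-l}:l\ge1\}$ and write all finite words one after another. The spread $\sigma>0$ may be as small as desired. Independent fair signs with independent biases uniform on an interval also satisfy (A1), almost surely.

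### B. Protocols for storage and selection

The labels are $\beta_i=\beta_1+(i-1)\Delta\beta$, with $\beta_1,\Delta\beta>0$. We assume:

**(A2)** The topology is DL, SC, or FC, or the ratio $\Delta\beta/\beta_1$ is irrational.

The labels $0.1$ and $0.5$ of Ref. [7] are thus covered exactly for three topologies. For the others, they are covered after an arbitrarily small change of the spacing.

Let $K\subset\mathbb R^d$ be a closed ball centered at the origin. A *run* starts from any state at time $-T_0$ and receives any inputs in $K$ up to time $0$. Zero input is allowed, so no segment of a target trajectory is supplied. The cue changes at time $0$, meaning $c(0)\ne c(-1)$, and Eq. (2) holds for all $t\ge0$. The cue sequence is otherwise unrestricted.

### C. Target systems

A *system* is a $C^1$ diffeomorphism $f$ of $\mathbb R^d$, equal to the identity outside a bounded set, together with a nonempty compact set $U$ such that $f(U)\subset\operatorname{int}U$. Its attractor is

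$$A(f)=\bigcap_{n\ge0}f^n(U).$$

A $C^1$ flow with a trapping region gives a system at every sampling step, once the vector field is cut off far away.

We fix systems $(f_i,U_i)$ for $i=1,\dots,m$, and take $K$ to contain every $U_i$ in its interior. The sets $U_i$ may overlap. We also fix entry points $z_i\in\operatorname{int}U_i$, for instance on $A(f_i)$.

### D. Measure of accuracy

A *history* is a sequence $\omega=(u_j,c_j)_{j\ge0}$ in $\Omega=(K\times\{1,\dots,m\})^{\mathbb N}$, where $j$ counts steps into the past. We give $\Omega$ the product topology. Equation (1) contracts by a factor $0.3$ in the maximum norm, so each history determines a unique *echo state* $X(\omega)$. The corresponding output is $H(\omega)=W_{\rm out}h(X(\omega))$.

Write $\partial_j$ for the derivative with respect to $u_j$, and set

$$\|F\|=\sup_\Omega|F|+\sup_{j\ge0}\,3^j\sup_\Omega|\partial_jF|.\tag{4}$$

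The continuous scalar functions with continuous partial derivatives and finite norm form a Banach algebra $\mathcal B$. Let $V_N$ be the span of the $N$ components of $X$, and define

$$V=\{F\in\mathcal B:\operatorname{dist}(F,V_N)\to0\text{ as }N\to\infty\}.$$

This closed subspace consists of the functions that linear readouts of large reservoirs can approximate.

## III. RESULTS

### A. Storage and selection across minimal topologies

We fix any topology of Table I and assume (A1) and (A2). Only the size, the readout, and the washout time will depend on the target systems.

**Theorem 1 (selection).** *For every $\varepsilon>0$ and all sufficiently large $N$, there are $W_{\rm out}$ and $T_0$ with the following property. In every run and at every $t\ge0$, with $i=c(t)$, the output $u(t+1)$ lies in $U_i$ and*

$$\begin{aligned}|u(t+1)-z_i|&\le\varepsilon&&\text{if }c(t)\ne c(t-1),\\ |u(t+1)-f_i(u(t))|&\le\varepsilon&&\text{if }c(t)=c(t-1).\end{aligned}\tag{5}$$

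*This remains true when each output is perturbed by sufficiently small bounded noise.*

Switching therefore takes one step and needs no minimum dwell time. Since Eq. (5) involves only uniform closeness, smoothing the vector field extends the theorem to Lipschitz flows such as Chua's circuit.

For any fixed horizon, a small enough $\varepsilon$ makes the output after a switch track the orbit of $z_i$ as closely as desired. Take that orbit segment as the test trajectory, with no point on a bin boundary. The two histograms then coincide, and the penalized Kullback–Leibler score of Ref. [7] is zero.

Small one-step errors alone do not show that the network is chaotic. The next theorem identifies its long-term dynamics.

**Theorem 2 (storage).** *Suppose also that $\operatorname{Lip}(f_i^{-1})<3$ for all $i$. The readout in Theorem 1 can be chosen so that, for each $i$:*

1. *the closed loop with constant cue $i$ has an asymptotically stable compact invariant set $\mathcal A_i$;*
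2. *there is a system $(g_i,U_i)$ with $\|g_i-f_i\|_{C^1}\le\varepsilon$ such that the readout maps $\mathcal A_i$ homeomorphically onto $A(g_i)$ and conjugates the closed loop to $g_i$;*
3. *every run whose cue is eventually $i$ converges to $\mathcal A_i$.*

*If $A(f_i)$ is hyperbolic and $\varepsilon$ is small, the dynamics on $\mathcal A_i$ is topologically conjugate to $f_i$ on $A(f_i)$.*

The extra condition holds when the sampling step times the Lipschitz constant of the cut-off vector field is below $\ln3$. It ensures that the reservoir forgets faster than the target contracts, as in differentiable generalized synchronization [13]. Statements 1 and 2 need no change of cue. With $m=1$ and a product system, they also prove storage in the BT setting.

**Theorem 3 (training).** *For all sufficiently large $N$ and every ridge parameter $\lambda>0$, the procedure of Sec. III D stops after finitely many ridge regressions and returns a readout as in Theorem 1. If derivative samples are included, it returns a readout as in Theorem 2, under the hypothesis of that theorem.*

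### B. The role of topology and bias

Let $\mathbf 1=(1,\dots,1)^{\top}$, $y(u)=\mathbf 1\cdot u$, and $y_j=y(u_j)$. For a cue word $I=(i_0,\dots,i_k)$, let $\chi_I$ be the indicator of $(c_0,\dots,c_k)=I$.

**Proposition 1.** *For every $k\ge0$, cue word $I$, sign vector $s$, and $C^1$ function $\Gamma$, the space $V$ contains*

$$\chi_I\,\Gamma(y_0,\dots,y_k)\qquad\text{and}\qquad \chi_I\,e^{-2vs\cdot u_0}\,\Gamma(y_1,\dots,y_k).\tag{6}$$

For $d=m=1$, the first family is uniformly dense in $C(\Omega)$ by the Stone–Weierstrass theorem. Hence each of the ten topologies approximates every fading-memory filter of a bounded scalar input with a linear readout.

The proof first continues the biases analytically, then saturates all neurons outside a path, and finally separates the terms of an expansion along that path. Using analyticity to restrict biases to a small set is classical for feedforward networks [14]. Using biases to silence neurons appears in Ref. [15]. The additional difficulty here is that the remaining self-loops and backward links mix different times.

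We work on the infinite lattice. A *configuration* assigns to each $n\in\mathbb Z$ a sign vector $s_n$ and a bias $\theta_n\in\mathbb R\cup\{+\infty\}$. The state of neuron $n$ at lag $j$ satisfies

$$X_{n,j}=\tanh\Big(vs_n\cdot u_j+\beta_{c_j}\theta_n+\sum_{n'}W_{nn'}X_{n',j+1}\Big),\tag{7}$$

with $X_{n,j}=1$ when $\theta_n=+\infty$. Let $X^L_{n,j}$ be the truncation obtained by starting from zero at lag $L$.

**Lemma 1.** *Uniformly in the configuration, $\|X_{n,0}-X^L_{n,0}\|\le C\,0.96^L$. The same bound holds for the finite reservoirs, and for complex biases with $|\operatorname{Im}\theta_n|<0.1/\beta_m$.*

*Proof.* On the strip $|\operatorname{Im}z|\le0.2$ we have $|\tanh z|\le1$, $|\tanh'z|\le1.05$, and $|\operatorname{Im}\tanh z|\le0.21$. All arguments in Eq. (7) stay in this strip, because $0.1+0.3\cdot0.21<0.2$. Each step contracts by a factor below $0.32$. Truncations at depths $L<L'$ therefore differ at lag $l\le L$ by at most $0.32^{L-l}$.

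For $j<L$, the chain rule gives

$$\partial_jX^L_{\cdot,0}=S_0WS_1W\cdots WS_jW_{\rm in},\qquad S_l=\operatorname{diag}\big(1-(X^L_{n,l})^2\big).$$

The derivatives of the two truncations thus differ by at most

$$C\,0.32^j\sum_{l\le j}0.32^{L-l}\le C'\,0.32^L.$$

For $j\ge L$, they differ by at most $C\,0.32^j$. Multiplying by $3^j$ shows that the truncations are Cauchy at the stated rate. ∎

**Lemma 2.** *For every configuration and every $n$, we have $X_{n,0}\in V$. In particular, $1\in V$.*

*Proof.* The truncation $X^L_{n,0}\in\mathcal B$ depends on finitely many sites. It depends continuously on their biases, including at $+\infty$.

Suppose first that all biases lie in $B$. By (A1), the relevant finite word occurs to any accuracy, arbitrarily far to the right, and in every residue class modulo the period of $W$. To see this, apply (A1) to a longer word containing many copies, spaced at a distance congruent to 1 modulo the period. Every sufficiently large reservoir therefore has a neuron whose truncation is arbitrarily close to $X^L_{n,0}$. Lemma 1 gives $X_{n,0}\in V$.

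Now let one bias $\theta$ vary. The truncations are holomorphic in $\theta$, with values in the complexification of $\mathcal B$. By Lemma 1, so is their limit on a strip around the real axis. Apply any continuous linear functional that annihilates $V$. The resulting holomorphic function vanishes on $B$, which has an accumulation point, so it vanishes identically. By the Hahn–Banach theorem, $X_{n,0}\in V$ for all real $\theta$.

Repeating this argument frees any finite number of biases. Continuity of the truncations and Lemma 1 then give all configurations. ∎

Fix $k$ and $s$. Put $s^{(0)}=s$ and $s^{(p)}=\mathbf 1$ for $p\ge1$. For $0\le p\le k$, give neuron $n_p$ the sign vector $(-1)^ps^{(p)}$ and the bias $(-1)^p\tau_p$. Give all other neurons the bias $+\infty$. Define

$$Y_{p,j}=1-(-1)^pX_{n_p,j},\qquad Z_{p,j}=\exp\big(-2\beta_{c_j}\tau_p-2vs^{(p)}\cdot u_j\big).$$

With $\varphi(z)=2z/(1+z)$ we have $1-\tanh a=\varphi(e^{-2a})$. Equation (7) becomes

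$$Y_{p,j}=\varphi\Big(\kappa_pZ_{p,j}\exp\Big[2\sum_{q=0}^k(-1)^{p+q}W_{n_pn_q}Y_{q,j+1}\Big]\Big),\tag{8}$$

where the constants $\kappa_p>0$ do not depend on $\tau$ or on the history.

Applying Eq. (8) $L$ times expresses $Y_{0,0}$ as an analytic function, near the origin, of the $Z_{p,j}$ with $j<L$ and of the $Y_{p,L}$. A Taylor term containing some $Y_{p,L}$ also contains a factor $Z$ at each of the lags $0,\dots,L-1$. The terms of degree at most $L$ therefore involve only $Z$ and do not change when $L$ increases. They define a formal power series in $Z$.

In this series, substitute $e^{-2\beta_{c_j}\tau_p}=\sum_i1_{\{c_j=i\}}e^{-2\beta_i\tau_p}$ and collect equal exponents:

$$Y_{0,0}\sim\sum_\gamma e^{-2\gamma\cdot\tau}F_\gamma.\tag{9}$$

Each entry of $\gamma=(\gamma_0,\dots,\gamma_k)$ is a possibly empty sum of labels. Since the labels are positive, each $F_\gamma\in\mathcal B$ is a finite sum.

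**Lemma 3.**

(a) *A monomial of the series contains only variables $Z_{p,j}$ with $p\le j$. Its lags form an interval starting at $0$.*

(b) *The coefficient of $\prod_{p=0}^kZ_{p,p}^{\nu_p}$ is nonzero whenever all $\nu_p\ge1$.*

(c) *Every $F_\gamma$ belongs to $V$.*

*Proof.* (a) Each substitution increases the lag by one. By Eq. (3), it increases the path index by at most one. Moreover, every term of $Y_{p,j}$ contains $Z_{p,j}$.

(b) Set $Z_{p,j}=0$ for $j\ne p$, which makes $Y_{p,j}=0$ for $j\ne p$. In the variables $\tilde Y_p=-Y_{p,p}$ and $\tilde Z_p=-Z_{p,p}$, Eq. (8) reads

$$\tilde Y_p=2\sum_{\nu\ge1}(\kappa_p\tilde Z_p)^\nu e^{2r\nu\tilde Y_{p+1}},\qquad \tilde Y_{k+1}=0.$$

All coefficients are nonnegative. Downward induction on $p$, using the linear term of the exponential for $p<k$, shows that $\prod_{q=p}^k\tilde Z_q^{\nu_q}$ has a positive coefficient in $\tilde Y_p$. This positivity is the reason for alternating the signs along the path.

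(c) Choose $w\in(1,2)^{k+1}$ so that the numbers $\gamma\cdot w$ are distinct. This excludes only countably many hyperplanes. Put $\tau=tw$ and let $t\to\infty$.

For fixed $L$, the variables $Z_{p,j}$ with $j<L$ have norm $O(e^{-2\beta_1t})$. So do the $Y_{p,L}$, since $Y_{p,L}=1-\tanh(\beta_{c_L}\tau_p+F)$ with $F$ bounded in $\mathcal B$ by Lemma 1. As $\mathcal B$ is a Banach algebra, the remainder after degree $L$ has norm $O(e^{-2\beta_1(L+1)t})$. Thus Eq. (9) is an asymptotic expansion in $\mathcal B$, with finitely many exponents $\gamma\cdot w$ below any bound.

By Lemma 2, $Y_{0,0}\in V$ for every $t$. Suppose that the coefficients with exponent smaller than $\gamma\cdot w$ lie in $V$. Subtract their terms, multiply by $e^{2t\gamma\cdot w}$, and let $t\to\infty$. The limit is $F_\gamma$, and it lies in the closed space $V$. ∎

*Proof of Proposition 1.* Consider the monomials

$$M=\chi_I\,e^{-2v\nu_0s\cdot u_0}\prod_{j=1}^ke^{-2v\nu_jy_j},\qquad \nu_0,\dots,\nu_k\ge1.$$

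We call $\sum_j\nu_j$ the *degree* of $M$ and $\sum_jj\nu_j\beta_{i_j}$ its *depth*. To $M$ we associate the exponent vector $\gamma_p=\nu_p\beta_{i_p}$.

*Irrational spacing.* Call $M$ admissible if $s=\mathbf 1$ or $\nu_0=1$, and let $M$ be admissible. A term of $F_\gamma$ comes from a product $\prod Z_{p,j}^{\nu_{pj}}$ and a cue word $(i'_j)$ such that

$$\sum_j\nu_{pj}\beta_{i'_j}=\nu_p\beta_{i_p}\qquad(0\le p\le k).\tag{10}$$

The numbers $\beta_1$ and $\Delta\beta$ are rationally independent. Comparing the coefficients of $\beta_1$ gives $\sum_j\nu_{pj}=\nu_p$.

By Lemma 3(a), the term is therefore a multiple of an admissible monomial of the same degree. Indeed, if $s\ne\mathbf 1$, then neuron $n_0$ occurs exactly once and supplies the only factor at lag 0. The depth of the term is

$$\sum_{p,j}j\,\nu_{pj}\beta_{i'_j}\ \ge\ \sum_pp\,\nu_p\beta_{i_p}.$$

Equality requires $\nu_{pj}=0$ for $j\ne p$. Equation (10) then forces $i'_p=i_p$, so the monomial is $M$ itself. Its coefficient is nonzero by Lemma 3(b).

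Hence $F_\gamma$ is a nonzero multiple of $M$ plus a combination of admissible monomials of equal degree and greater depth. There are only finitely many monomials of a given degree, even when $k$ varies. Downward induction on the depth and Lemma 3(c) put every admissible monomial in $V$.

Polynomials in the variables $e^{-2vy_j}$ are $C^1$-dense on a compact box. They remain dense after multiplication by a fixed positive smooth function. This gives both families in Eq. (6).

*DL, SC, and FC with any spacing.* Here only the variables $Z_{p,p}$ occur. Let $n_*$ be the product of the numerators, in lowest terms, of all rational ratios $\beta_{i'}/\beta_i>1$. If $\nu\equiv1\pmod{n_*}$, then $\nu\beta_i$ is not an integer multiple of a larger label.

We show by induction on $\sum_ji_j$ that $V$ contains $\chi_I\Gamma(s\cdot u_0,y_1,\dots,y_k)$ for every $C^1$ function $\Gamma$. Take all $\nu_p\equiv1\pmod{n_*}$. Apart from a nonzero multiple of $M$, the terms of $F_\gamma$ have cue words $I'\ne I$ with $i'_p\le i_p$ for all $p$. These terms lie in $V$ by induction, so $M\in V$. The monomials obtained span a fixed positive function times all polynomials in $e^{-2vn_*s\cdot u_0}$ and the $e^{-2vn_*y_j}$, multiplied by $\chi_I$. Density follows as before. ∎

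### C. A stable switching rule

A natural plan would be to approximate $f_{c_0}(u_0)$ on all histories. For $d\ge2$, this is impossible in general. With the past fixed, every output $F$ is a sum of functions of $s\cdot u_0$, with $s\in\{\pm1\}^d$. Hence

$$F(u_0+te_a)+F(u_0-te_a)$$

has the same value for every coordinate vector $e_a$. This identity survives uniform limits, and it fails for the square of a coordinate. It is an instance of the known limitation of ridge functions with finitely many directions [16].

We instead predict the present input from past values of $y$, and then correct the prediction using the actual input. The predictor comes from Takens' theorem [17], as shown in Appendix A. From now on, $k=2d+1$.

**Lemma 4.** *Every system can be approximated in $C^1$ by a $C^\infty$ system $(f,U)$, with the same $U$, for which there is a smooth map $P:\mathbb R^k\to\mathbb R^d$ satisfying*

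$$P\big(y(f^{k-1}z),\dots,y(fz),y(z)\big)=f^k(z)\qquad(z\in U).\tag{11}$$

We replace each $f_i$ by such an approximation within $\varepsilon/2$, keeping $\operatorname{Lip}(f_i^{-1})<3$ when this is assumed. It suffices to prove the theorems for the new systems with tolerance $\varepsilon/2$.

The corrector is

$$Q_i(u,\hat u)=2^{-d}\sum_{s\in\{\pm1\}^d}\Big[f_i(\hat u)-\frac{Df_i(\hat u)s}{2v}\Big]e^{-2vs\cdot(u-\hat u)}.\tag{12}$$

We have $\sum_ss=0$, and $2^{-d}\sum_sss^{\top}$ is the identity. Therefore $E_i(u,\hat u)=Q_i(u,\hat u)-f_i(u)$ and its $u$-derivative vanish at $u=\hat u$. Differentiating $E_i(u,u)=0$ shows that its $\hat u$-derivative vanishes there too. On compact sets,

$$|E_i|\le C|u-\hat u|^2,\qquad |DE_i|\le C|u-\hat u|.\tag{13}$$

Let $a=\inf\{j\ge1:c_j\ne c_0\}$ be the age of the present cue $i=c_0$. We define

$$G(\omega)=\begin{cases}f_i^{\,a-1}(z_i),&a\le k+1,\\[2pt] Q_i\big(u_0,P_i(y_1,\dots,y_k)\big),&a>k+1.\end{cases}\tag{14}$$

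After a switch, this rule emits a short stored orbit segment. It then continues by prediction and correction. Each component of $G$ is a finite sum of functions of the form (6), so it lies in $V$.

Call $u_k,\dots,u_0\in U_i$ an *$\eta$-chain* if $|u_{j-1}-f_i(u_j)|\le\eta$ for $1\le j\le k$. Along such a chain, $|u_j-f_i^{k-j}(u_k)|\le C\eta$. With $\hat u=P_i(y_1,\dots,y_k)$, Eqs. (11) and (13) give

$$|u_0-\hat u|\le C_1\eta,\qquad |Q_i(u_0,\hat u)-f_i(u_0)|\le C_2\eta^2,\tag{15}$$

where the constants do not depend on $\eta$. Earlier one-step errors thus affect the next one only at second order.

*Proof of Theorem 1.* Let $\Lambda\ge1$ be a Lipschitz constant for all $f_i$. Choose $\eta\le\varepsilon/2$ so small that $C_2\eta^2\le\eta/2$ and the closed $\eta$-neighborhoods of $z_i$ and $f_i(U_i)$ lie in $\operatorname{int}U_i$. Set $\delta=\eta/(3+3\Lambda)$.

By Proposition 1, every sufficiently large reservoir has a readout with $\sup|H-G|\le\delta$. Extend a run arbitrarily into the past. By contraction, for large $T_0$ its output at any $t\ge0$ differs from $H$ by at most $\delta$, as long as its inputs have stayed in $K$. Allowing noise of size $\delta$, the output then differs from $G$ by at most $3\delta\le\eta/2$.

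We prove by induction on $t$ that $u(t+1)\in U_i$ and that Eq. (5) holds with $\eta$ in place of $\varepsilon$. Let $a$ be the age of the cue at time $t$.

If $a=1$, then $|u(t+1)-z_i|\le3\delta\le\eta$.

If $2\le a\le k+1$, then $u(t)$ and $u(t+1)$ are within $3\delta$ of $f_i^{a-2}(z_i)$ and $f_i^{a-1}(z_i)$, respectively. Hence $|u(t+1)-f_i(u(t))|\le3\delta(1+\Lambda)=\eta$.

If $a>k+1$, the inputs $u(t-k),\dots,u(t)$ were all produced in closed loop under the present cue. By induction, they form an $\eta$-chain. Equation (15) gives

$$|u(t+1)-f_i(u(t))|\le3\delta+C_2\eta^2\le\eta.$$

In all three cases, the choice of $\eta$ gives $u(t+1)\in U_i\subset K$. This closes the induction. ∎

Theorem 2 holds for any readout with $\|H-G\|\le\delta$, provided $\eta$ is small enough. We prove this in Appendix B.

### D. Training by ridge regression

A *value sample* is a pair $(h(X(\omega)),G(\omega))$, consisting of a teacher-forced feature vector and its target. A *derivative sample* is obtained by applying $3^j\partial_j$, in a unit direction, to both entries. All samples are bounded, by Lemma 1.

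Start with an empty list. Given samples $(h_l,o_l)_{l\le n}$, let $W_n$ minimize

$$\mathcal L_n(W_{\rm out})=\sum_{l\le n}|W_{\rm out}h_l-o_l|^2+\lambda\|W_{\rm out}\|_F^2.$$

If some sample is predicted with error greater than $\delta/2$, append it and refit. Otherwise stop. Samples may be repeated. On stopping, we have $\sup|H-G|\le\delta$ if only value samples are admitted, and $\|H-G\|\le\delta$ if both kinds are.

*Proof of Theorem 3.* It remains to show that the procedure stops. For large $N$, Proposition 1 provides a readout $W_*$ with error at most $\delta/4$ on every sample. The minimal loss $J_n$ therefore satisfies

$$J_n\le n\delta^2/16+\lambda\|W_*\|_F^2.\tag{16}$$

Let $\Sigma_n=\lambda\,\mathrm{Id}+\sum_{l\le n}h_lh_l^{\top}$, so that

$$\mathcal L_n(W_{\rm out})=J_n+\operatorname{tr}\big[(W_{\rm out}-W_n)\Sigma_n(W_{\rm out}-W_n)^{\top}\big].$$

Adding a sample with prediction error $e_{n+1}$ and minimizing gives the standard identity of online ridge regression [18,19]:

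$$J_{n+1}-J_n=\frac{|e_{n+1}|^2}{1+h_{n+1}^{\top}\Sigma_n^{-1}h_{n+1}}=|e_{n+1}|^2\,\frac{\det\Sigma_n}{\det\Sigma_{n+1}}.$$

If the procedure never stops, the arithmetic–geometric mean inequality yields

$$J_n\ge\frac{n\delta^2}{4}\Big(\frac{\det\Sigma_0}{\det\Sigma_n}\Big)^{1/n}.$$

Since $\det\Sigma_0\le\det\Sigma_n\le(\lambda+Cn)^{2N}$, the last factor tends to 1. This contradicts Eq. (16). ∎

## IV. DISCUSSION

We have shown that every topology studied in Ref. [7] supports both storage and selection. The simulations reported there are not in question, but their outcome cannot be attributed to the topologies alone. No additional memory mechanism is needed. The rule in Eq. (14) reads only $2d+3$ time steps, which is nine for three-dimensional systems.

Why does the topology matter so little? Besides the periodic banded structure, the proof uses only contraction and the path in Eq. (3). Self-loops and backward links contribute terms of greater depth, which the readout can remove. This agrees with the absence of a consistent topology ranking in the experiments, although our theorems do not compare performance at a fixed size.

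Why does the readout respond to the *change* of the cue? Under a constant cue, the closed loop maps $[-1,1]^N$ continuously into itself and has a fixed point by Brouwer's theorem. No readout can therefore produce chaotic motion from every initial state. Responding to the change places the state in a known part of the correct basin. This avoids relying on the intertwined regions described in Ref. [5], and it needs no externally supplied trajectory.

Some condition on the bias is necessary for Proposition 1. Consider SC, SLC, or DC with an exactly uniform bias. Under zero input and constant cue $i$, all neurons take one value $\xi_i$, independent of $N$. Each output component then has the form $w\xi_i+w'\xi_i^2$, so three cues cannot be assigned independent outputs at any size. An arbitrarily small spread as in (A1) removes this obstruction. The example does not show that Theorem 1 itself fails for a uniform bias.

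Our results have three main limitations. First, analytic continuation gives no useful bound on the reservoir size or the readout norm, and both may be very large. Second, the training procedure uses the equations of the target systems and searches over histories off the attractors. We do not claim that regression on a few clean trajectories finds a suitable readout. Third, we do not treat $\alpha<1$, an exactly uniform bias, or rational $\Delta\beta/\beta_1$ outside DL, SC, and FC.

## V. CONCLUSIONS AND FUTURE DIRECTIONS

Minimal reservoirs with fixed weights and a nearly uniform bias can store any finite number of attractors and switch among them in one step. They do so with a single linear readout, for every cue sequence and for all time.

Three questions follow. One is how the smallest working size grows with the number of systems and shrinks with the spread of the bias. Another is whether the same guarantees hold for a uniform bias and for leaky neurons. A third is whether moderate-size networks benefit from the ingredients of the proof, namely varied biases, training data that contain cue changes, and corrective samples off the attractors.

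## DATA AVAILABILITY

This work is analytical. No data were generated and no simulations were run.

## REFERENCES

1. Z. Lu and D. S. Bassett, Chaos **30**, 063133 (2020).
2. A. Flynn, V. A. Tsachouridis, and A. Amann, Chaos **31**, 013125 (2021).
3. L.-W. Kong, G. A. Brewer, and Y.-C. Lai, Nat. Commun. **15**, 4840 (2024).
4. D. Köglmayr, M. Spahic, A. Flynn, and C. Räth, "Two-shot learning of multiple strange attractors," arXiv:2601.21117 (2026).
5. L.-W. Kong and Y.-C. Lai, "Basin geometry and reliable recall of dynamical memories in reservoir computing," arXiv:2609.01914 (2026).
6. A. Rodan and P. Tiňo, IEEE Trans. Neural Netw. **22**, 131 (2011).
7. F. Martinuzzi and H. Kantz, "Storage and selection of multiple chaotic attractors in minimal reservoir computers," arXiv:2603.15155 (2026).
8. L. Grigoryeva and J.-P. Ortega, Neural Netw. **108**, 495 (2018).
9. A. Álvarez-López, J.-P. Ortega, and F. Rossmannek, "Echo states, synchronization, and universality for continuous-time recurrent neural networks," arXiv:2612.30242 (2026).
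10. A. G. Hart, J. L. Hook, and J. H. P. Dawes, Neural Netw. **128**, 234 (2020).
11. B. Li, R. S. Fong, and P. Tiňo, J. Mach. Learn. Res. **25**(158), 1 (2024).
12. R. S. Fong, B. Li, and P. Tiňo, "Universality of real minimal complexity reservoir," arXiv:2408.08071 (2024).
13. B. R. Hunt, E. Ott, and J. A. Yorke, Phys. Rev. E **55**, 4029 (1997).
14. K. Hornik, Neural Netw. **6**, 1069 (1993).
15. E. Williams *et al.*, "Expressivity of neural networks with random weights and learned biases," ICLR (2025).
16. A. Pinkus, *Ridge Functions* (Cambridge University Press, 2015).
17. F. Takens, "Detecting strange attractors in turbulence," Lecture Notes in Math. **898**, 366 (1981).
18. K. S. Azoury and M. K. Warmuth, Mach. Learn. **43**, 211 (2001).
19. F. Zhdanov and Y. Kalnishkan, Theor. Comput. Sci. **473**, 157 (2013).
20. C. Chicone, J. Differ. Equ. **190**, 364 (2003).
21. M. W. Hirsch and C. C. Pugh, "Stable manifolds and hyperbolic sets," Proc. Symp. Pure Math. **14**, 133 (1970).
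22. C. Robinson, *Dynamical Systems: Stability, Symbolic Dynamics, and Chaos*, 2nd ed. (CRC Press, 1999).

## APPENDIX A: PROOF OF LEMMA 4

Takens' theorem [17] concerns a compact $d$-dimensional manifold. For a generic $C^2$ pair consisting of a diffeomorphism $\tilde f$ and a real function $\tilde y$, it states that $z\mapsto(\tilde y(\tilde f^jz))_{0\le j\le2d}$ is an embedding. Embeddings are $C^1$-open, so $C^\infty$ pairs with this property are dense among $C^1$ pairs.

Choose a cube containing $K$ and the support of $f-\mathrm{id}$ in its interior. Let $\zeta$ be a smooth cutoff supported inside the cube and equal to 1 near both sets. Identifying opposite faces turns $(f,\zeta y)$ into a pair on a torus. Take a smooth embedding pair $(\tilde f,\tilde y)$ that is $C^1$-close to it, and define on $\mathbb R^d$

$$\hat f=f+\zeta(\tilde f-f),\qquad \Theta=\mathrm{id}+\frac{\zeta(\tilde y-\zeta y)}{d}\,\mathbf 1,\qquad f'=\Theta\circ\hat f\circ\Theta^{-1}.$$

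For a close enough pair, these are smooth diffeomorphisms. The map $f'$ is as $C^1$-close to $f$ as desired, and $f'(U)\subset\operatorname{int}U$.

Where $\zeta=1$, we have $\hat f=\tilde f$ and $y\circ\Theta=\tilde y$. Hence, for $z\in U$ and $j\ge0$,

$$y\big((f')^jz\big)=\tilde y\big(\tilde f^j\Theta^{-1}z\big).$$

Take a smooth map from the torus to $\mathbb R^d$ that equals $(f')^k\circ\Theta$ on $\Theta^{-1}(U)$. Transfer it to the embedded torus and extend it smoothly to $\mathbb R^k$. After reversing the order of the coordinates, this is the required map $P$ for $f'$. ∎

## APPENDIX B: PROOF OF THEOREM 2

Fix a constant cue and drop its index. Choose $\mu$ with $\operatorname{Lip}(f^{-1})<\mu<3$. Then $\mu>1$, because $f$ is the identity far away. Take $\eta$ small and a readout with $\|H-G\|\le\delta$. Constants below do not depend on $\eta$ or on the readout. We reduce the closed loop to a map by a fixed-point argument of the kind used for equations with small delays [20].

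### 1. The closed loop as a small perturbation

Let $\zeta_0$ be a smooth cutoff equal to 1 on the unit ball and supported in the ball of radius 2. With $\hat u=P(y_1,\dots,y_k)$, put

$$R=H-G+\zeta_0\Big(\frac{u_0-\hat u}{C_1\eta}\Big)E(u_0,\hat u).$$

By Eq. (15),

$$H=f(u_0)+R\quad\text{whenever }u_k,\dots,u_0\text{ is an }\eta\text{-chain}.\tag{B1}$$

By Eq. (13), $\sup|R|\le\delta+C\eta^2\le\eta$ and $\|R\|\le C\eta$.

Let $\zeta$ be a smooth cutoff with values in $[0,1]$, equal to 1 on $U$ and supported in $\operatorname{int}K$. Replace $R$ by

$$\zeta(u_0)\,R\big(\zeta(u_0)u_0,\zeta(u_1)u_1,\dots\big).$$

The new $R$ is defined for all sequences in $\mathbb R^d$, obeys bounds of the same form, and is unchanged for sequences in $U$. Changing one coordinate at a time gives

$$|R(\omega)-R(\omega')|\le C\eta\sum_{j\ge0}3^{-j}|u_j-u'_j|.\tag{B2}$$

### 2. The reduced map

Consider the maps $g$ that equal $f$ outside $K$ and satisfy $\sup|g-f|\le\eta$ and $\operatorname{Lip}(g-f)\le\sqrt\eta$. They form a complete space in the uniform metric. For small $\eta$, each is a homeomorphism of $\mathbb R^d$ with $\operatorname{Lip}(g^{-1})\le\mu$. Define

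$$(\mathcal Tg)(u)=f(u)+R(u,g^{-1}u,g^{-2}u,\dots).$$

By Eq. (B2), $\operatorname{Lip}(\mathcal Tg-f)\le C\eta\sum_j(\mu/3)^j\le\sqrt\eta$, so $\mathcal T$ preserves the space. Moreover,

$$\sup|g^{-j}-\tilde g^{-j}|\le j\mu^j\sup|g-\tilde g|.$$

Thus $\mathcal T$ is a contraction, with constant at most $C\eta\sum_jj(\mu/3)^j\le1/2$.

To show that its fixed point is $C^1$, consider continuous matrix fields $\Xi$ that equal $Df$ outside $K$ and satisfy $\sup|\Xi-Df|\le\sqrt\eta$. They obey $|\Xi^{-1}|\le\mu$. Define

$$(\mathcal S_g\Xi)(u)=Df(u)+\sum_{j\ge0}\partial_jR(u,g^{-1}u,\dots)\big[\Xi(g^{-1}u)\cdots\Xi(g^{-j}u)\big]^{-1}.$$

For small $\eta$, this map preserves the space of fields and contracts it, with constant at most $C\eta\sum_jj\mu^{j+1}3^{-j}\le1/2$. For fixed $\Xi$ it is continuous in $g$, because the series converges uniformly and $\Xi$ and each $\partial_jR$ are uniformly continuous.

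Under these conditions, the fiber contraction theorem [21] states that $(g,\Xi)\mapsto(\mathcal Tg,\mathcal S_g\Xi)$ has a globally attracting fixed point. By the chain rule, the iterates of $(f,Df)$ have the form $(g_n,Dg_n)$. The fixed point $g$ of $\mathcal T$ is therefore a $C^1$ diffeomorphism, and $\|g-f\|_{C^1}\le\eta+\sqrt\eta\le\varepsilon/2$. The choice of $\eta$ also gives $g(U)\subset\operatorname{int}U$.

### 3. Conjugacy

For $u\in A(g)$, let $\psi(u)$ be the echo state of the history $(g^{-1}u,g^{-2}u,\dots)$. This history lies in $U$ and consists of $\eta$-chains. Equation (B1) gives

$$W_{\rm out}h(\psi(u))=(\mathcal Tg)(g^{-1}u)=u.$$

Thus $\psi$ is a continuous injection whose inverse is the readout. Feeding back $u$ takes $\psi(u)$ to $\psi(g(u))$. The set $\mathcal A=\psi(A(g))$ is therefore compact and invariant, and statement 2 follows.

### 4. Attraction

We first show that a two-sided $\eta$-chain in $U$ satisfying $u(t+1)=H(u(t),u(t-1),\dots)$ is an orbit of $g$. Let $e=\sup_t|u(t+1)-g(u(t))|$. Then $|u(t-j)-g^{-j}u(t)|\le j\mu^je$. Equations (B1) and (B2), together with $g=\mathcal Tg$, give $e\le e/2$. Hence $e=0$, and the echo states of this orbit lie in $\mathcal A$.

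Now consider a run whose cue is eventually constant, or a closed-loop trajectory starting close enough to some $\psi(u)$. In the second case, assign it the past $(g^{-1}u,g^{-2}u,\dots)$. Contraction keeps its state close to the echo state, so the induction in the proof of Theorem 1 applies. In both cases, the outputs under the final cue form an $\eta$-chain in $U$, and the state approaches the echo state of its own history geometrically.

Suppose that convergence to $\mathcal A$ fails for the run, or fails to be uniform over the nearby initial states. There are then such trajectories and times $t_n\to\infty$ at which the distance to $\mathcal A$ is bounded below. Shift time by $t_n$ and pass to a diagonal subsequence. The limit is a two-sided $\eta$-chain solving the closed-loop equation whose echo state lies outside $\mathcal A$. This contradicts the first paragraph. Since an invariant set that attracts a neighborhood uniformly is asymptotically stable, statements 1 and 3 follow.

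Finally, suppose that $A(f)$ is hyperbolic. It is the maximal invariant set in $U$ and lies in $\operatorname{int}U$. The stability theorem for isolated hyperbolic sets [22] states that, for $g$ sufficiently $C^1$-close to $f$, the maximal invariant sets of $f$ and $g$ in $U$ are topologically conjugate. This proves the last assertion. ∎
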